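\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\title{The sharp range in the Erd\H{o}s--McKay problem\\ for bipartite and general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Long and Ploscaru proved that an $n\times n$ bipartite graph $G$ whose balanced homogeneous sets have order $O(\log n)$ has induced subgraphs of every size up to $\Omega(n^2)$. We extend this range to $e(G)-O(n^{3/2})$, which is best possible. We also obtain every size up to $(1-\eta)e(G)$ when only balanced homogeneous sets of linear order are forbidden. For ordinary Ramsey graphs we show that the sharp range is $e(G)-O(n^{5/3}(\log n)^{-1/3})$. This strengthens the solution of the Erd\H{o}s--McKay conjecture by Kwan, Sah, Sauermann and Sawhney.
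\end{abstract}

\section{Introduction}

For a graph $G$, let
\[ \cS(G):=\{e(G[U]):U\subset V(G)\} \]
be the set of sizes of its induced subgraphs. A vertex set is \emph{homogeneous} if it induces a complete or an empty graph. An $n$-vertex graph is \emph{$C$-Ramsey} if no homogeneous set has more than $C\log n$ vertices.

Erd\H{o}s and McKay \cite{E} conjectured that $\cS(G)$ contains all integers up to $\Omega_C(n^2)$ whenever $G$ is $C$-Ramsey. Calkin, Frieze and McKay \cite{CFM} confirmed this for random graphs, and Alon, Krivelevich and Sudakov \cite{AKS} obtained all integers up to $n^{\Omega_C(1)}$. Kwan and Sudakov \cite{KS}, improving on Narayanan, Sahasrabudhe and Tomon \cite{NST}, showed that $|\cS(G)|=\Omega_C(n^2)$. The conjecture was settled by Kwan, Sah, Sauermann and Sawhney \cite{KSSS}, who obtained all integers up to $(1-\eta)e(G)$ for any fixed $\eta>0$ and large $n$.

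The problem has a bipartite counterpart. In a bipartite graph $G=(V_1,V_2,E)$, call a pair of sets $U_1\subset V_1$, $U_2\subset V_2$ \emph{homogeneous} if all or none of the possible edges between them are present.

\begin{dfn}
The graph $G=(V_1,V_2,E)$ is \emph{$C$-bipartite-Ramsey} if it has no homogeneous pair with $|U_i|\ge C\log|V_i|$ for $i=1,2$.
\end{dfn}

Following work of Baksys and Chen \cite{BC}, Long and Ploscaru \cite{LP} proved that such graphs have induced subgraphs of all sizes up to $\alpha|V_1||V_2|$, for some $\alpha=\alpha(C)>0$. Our main theorem finds how far this interval extends.

\begin{thm}\label{thm:bip}
For every $C>0$ there is $K>0$ such that each $C$-bipartite-Ramsey graph $G$ with classes of orders $n_1\ge n_2$ satisfies
\[ \big[0,\ e(G)-K(n_1+n_2\sqrt{n_1})\big]\subset\cS(G). \]
\end{thm}

Long and Ploscaru also asked what happens when larger homogeneous pairs are allowed. Some restriction is needed, since $\cS(K_{n,n})$ is the multiplication table and has only $o(n^2)$ elements (see \cite{NST2}). We show that forbidding pairs of linear order is enough, and the graph need not be dense.

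\begin{thm}\label{thm:linear}
For every $\eta>0$ there is $\delta>0$ such that the following holds. If $G=(V_1,V_2,E)$ has no homogeneous pair with $|U_i|\ge\delta|V_i|$ for $i=1,2$, then $[0,(1-\eta)e(G)]\subset\cS(G)$.
\end{thm}

We also find the sharp range in the original problem, where the answer is different.

\begin{thm}\label{thm:gen}
For every $C>0$ there is $K>0$ such that each $C$-Ramsey graph $G$ on $n\ge2$ vertices satisfies
\[ \big[0,\ e(G)-Kn^{5/3}(\log n)^{-1/3}\big]\subset\cS(G). \]
\end{thm}

Theorems \ref{thm:bip} and \ref{thm:gen} are optimal up to the value of $K$.

\begin{prop}\label{prop:sharp}
\textup{(i)} Let $s\ge1$, let $n_2$ be large and even, and let $n_1\le n_2^s$ be a multiple of $n_2$. Some $3s$-bipartite-Ramsey graph with classes of orders $n_1,n_2$ fails the conclusion of Theorem \ref{thm:bip} with $K=1/7$.

\textup{(ii)} For large even $n$, some $3$-Ramsey graph on $n$ vertices fails the conclusion of Theorem \ref{thm:gen} with $K=1/21$.
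\end{prop}

In the bipartite proofs we first fix a set in one class, which leaves a subset sum problem in the other. Exchanging vertices of similar degree but different neighbourhoods is an idea from \cite{BS,KS}, and sumsets were used to produce intervals in \cite{LP}. The sharp range needs a further Diophantine argument, which lets the two classes compensate for each other.

For Theorem \ref{thm:gen} we take from \cite{KSSS} the plan of grouping vertices into buckets of similar degree and bounding a characteristic function through the rank of the adjacency matrix. We carry this out with the circle method and an interpolation argument. This gives a short proof of the Erd\H{o}s--McKay conjecture which does not use the results of \cite{KSSS}, although it does not recover their estimates for point probabilities. The logarithmic factor comes from a discrepancy argument in the style of Erd\H{o}s and Spencer \cite{ESp}. Related questions for random graphs were studied by Balogh and Zhukovskii \cite{BZ}.

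\medskip
\noindent\textbf{Notation.} We write $d_X(v)=|N(v)\cap X|$ and $e(X)=e(G[X])$. For a function $w$ on vertices, $w(X)=\sum_{v\in X}w(v)$. Thus deleting $X$ destroys
\[ \partial(X):=d(X)-e(X) \]
edges. The \emph{width} of a function on a set is its maximum minus its minimum. Once vertices are sorted by some function, a \emph{run} is a set of consecutive vertices. We write $\|t\|$ for the distance from $t$ to the nearest integer. Intervals of sizes contain integers only, and logarithms are to base $2$.

\section{Tools}

\subsection{Density}

Put $\kappa=1/200$.

\begin{lem}\label{lem:density}
For every $C>0$ there is $\eps>0$ such that the following hold when $n,n_1,n_2$ are large.

\textup{(i)} In an $n$-vertex $C$-Ramsey graph, every set of at least $n^\kappa$ vertices has edge density between $\eps$ and $1-\eps$.

\textup{(ii)} In a $C$-bipartite-Ramsey graph with $|V_i|=n_i$, let $T\subset V_i$ with $|T|\ge n_i^\kappa$. Then all but at most $n_{3-i}^\kappa$ vertices of $V_{3-i}$ have between $\eps|T|$ and $(1-\eps)|T|$ neighbours in $T$.
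\end{lem}

\begin{proof}
Large $C'$-Ramsey graphs \cite{ESz} and large $C'$-bipartite-Ramsey graphs \cite[Lemma 2.1]{LP} have density bounded away from $0$ and $1$ in terms of $C'$. The set in (i) induces a $(C/\kappa)$-Ramsey graph. If (ii) fails, then at least $n_{3-i}^{\kappa/2}$ vertices fail it in the same direction. Together with $T$ they induce a $(2C/\kappa)$-bipartite-Ramsey graph of density below $\eps$ or above $1-\eps$, which is impossible for small $\eps$.
\end{proof}

\subsection{Probabilistic estimates}

\begin{lem}\label{lem:llt}
Let $\gamma>0$ and let $m$ be large in terms of $\gamma$. Let $S$ be a sum of $m$ independent $\{-1,0,1\}$-valued variables, at least half of which vanish with probability between $\gamma$ and $1-\gamma$. Then $\bP(S=t)=\Omega_\gamma(m^{-1/2})$ for every integer $t$ with $|t-\bE S|\le3\sqrt m$.
\end{lem}

\begin{proof}
The variance is $\sigma^2=\Theta_\gamma(m)$, and $|\bE e^{2\pi i\theta S}|\le\exp(-\Omega_\gamma(m\|\theta\|^2))$. Fourier inversion, the central limit theorem and dominated convergence give $\sqrt{2\pi}\,\sigma\,\bP(S=t)=e^{-(t-\bE S)^2/2\sigma^2}+o(1)$, uniformly in $t$.
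\end{proof}

We also use hypercontractivity \cite[Theorem 9.21]{OD}: a polynomial $g$ of degree at most $2$ in independent uniform signs satisfies
\begin{equation}\label{eq:hyp}
\|g\|_p\le(p-1)\|g\|_2\qquad(p\ge2).
\end{equation}

\subsection{Intervals in sumsets}

The following is a special case of a result of Lev \cite[Corollary 1]{Lev}.

\begin{thm}\label{thm:lev}
Let $A_1,\dots,A_{2l}\subset[0,l]$ be sets of at least three integers, none contained in an arithmetic progression of difference greater than $1$. Then $A_1+\dots+A_{2l}$ contains an interval of length $4l$.
\end{thm}

\section{Proof of Theorem \ref{thm:bip}}

\subsection{Deleting a prescribed number of edges}

Write $\Lambda=n_1+n_2\sqrt{n_1}$.

\begin{lem}\label{lem:bip}
Let $K$ be large in terms of $C$, and let $n_1\ge n_2$ be large in terms of $K$ and $C$. In a $C$-bipartite-Ramsey graph with $|V_i|=n_i$, every integer $D$ with $K\Lambda\le D\le2K\Lambda$ equals $\partial(X)$ for some vertex set $X$.
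\end{lem}

\begin{proof}
Implied constants depend only on $C$, and $o(\cdot)$ refers to $n_2\to\infty$ with $K$ fixed. Take $\eps$ from Lemma \ref{lem:density}. Put $a=D/n_2$, $b=D/n_1$ and $\lambda=a\sqrt b/n_2$. Then
\[ K\le b\le a,\qquad b\le4K\sqrt{n_2},\qquad \sqrt{n_1}\le a=o(n_1),\qquad ab\ge K^2n_2,\qquad \frac{bn_1}{n_2^2}=\frac{\lambda}{\sqrt b}. \]
We will find $X=A\cup B$ with $A\subset V_1$, $B\subset V_2$ and $|B|\le b/4$.

\medskip\noindent\emph{Step 1: the average over $A$.}
Almost all vertices of $V_1$ have degree at least $\eps n_2$. Sort these by degree and cut them into runs of $\lceil2a/\eps\rceil+4\lfloor a/8\rfloor$ vertices. There are $\Omega(n_1/a)$ full runs, so on one of them the degree has width $O(an_2/n_1)=O(b)$. Split this run into $P_0,P_1,P_2$ with $|P_1|=|P_2|=2\lfloor a/8\rfloor$, and let $P^*=P_1\cup P_2$. The function $w_B(u)=d(u)-d_B(u)$ has width $O(b)$ on the run, and
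\[ \partial(A\cup B)=d(B)+w_B(A). \]

Put $\bar d=d(P_0)/|P_0|$ and $D'=D-d(P^*)/2$, so that $D'\ge3D/4$. For $v\in V_2$ put
\[ x(v)=d(v)-\tfrac12d_{P^*}(v),\qquad y(v)=d_{P_0}(v)/|P_0|. \]
Let $\mu(j,B)$ be the average of $\partial(A\cup B)$ over the sets $A$ consisting of $j$ vertices of $P_0$ and half of the vertices of $P^*$. Then
\[ \mu(j,B)-D=(\bar d-y(B))(j-F(B)),\qquad\text{where}\quad F(B)=\frac{D'-x(B)}{\bar d-y(B)}. \]
Here $\eps n_2/2\le\bar d-y(B)\le n_2$ and $0\le x(B)\le D/4$, so $0\le F(B)\le|P_0|$. Taking $j$ to be the integer nearest to $F(B)$ gives
\begin{equation}\label{eq:mu}
|\mu(j,B)-D|\le n_2\|F(B)\|.
\end{equation}
Let $\theta(v)$ be the fractional part of $D'y(v)/\bar d^2-x(v)/\bar d$. Expanding $1/(\bar d-y(B))$ to first order leaves an error of $O(Db^2/n_2^3)=O(\lambda b^{3/2}/n_2)$ in $F(B)$. Hence
\begin{equation}\label{eq:F}
F(B)\equiv \frac{D'}{\bar d}+\theta(B)-\frac{x(B)y(B)}{\bar d^2}+o(\lambda)\pmod 1.
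\end{equation}

\medskip\noindent\emph{Step 2: reserving vertices of $V_2$.}
By Lemma \ref{lem:density} there is a set $Y$ of $\lfloor b/10\rfloor$ vertices with $x(v)\ge\eps n_1/2$ and $y(v)\ge\eps$. Let $\tau=n_2^{-1/20}$. Partition $V_2\setminus Y$ into cells on which $\theta,x,y$ have widths at most $\tau a/n_2$, $\tau n_1$ and $\tau$ respectively. This takes $O(\tau^{-3}(1+n_2/a))=O(n_2^{13/20})$ cells. We can therefore find $\Omega(n_2^{4/5})$ disjoint \emph{groups} of $\lceil n_2^{1/5}\rceil$ vertices, each inside a cell.

Take two disjoint families of $m_1=\lfloor b/10\rfloor$ and $m_2=\lceil b^{1/3}\rceil$ groups. Form $B_i$ by choosing one vertex from each group of the $i$th family, uniformly and independently. Let $\theta_0,x_0,y_0$ be the expectations of $\theta,x,y$ evaluated at $B_1\cup B_2$. The final set will be $B=B_0\cup B_1\cup B_2$ for some $B_0\subset Y$.

\medskip\noindent\emph{Step 3: bringing $F(B)$ close to an integer.}
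Let $q=\lceil\sqrt{b/K}\,\rceil\le2\sqrt{b/K}$. By comparing partial sums modulo $1$, any $q$ vertices contain a non-empty set $J$ with $\|\theta(J)\|\le1/q$. So we may cover all but fewer than $q$ vertices of $Y$ by disjoint \emph{blocks} $J$ with $|J|\le q$ and $\theta(J)\equiv\vartheta_J\pmod 1$, where $|\vartheta_J|\le1/q$. For a union $B_0$ of blocks, define
\[ \Phi(B_0)=\frac{D'}{\bar d}+\theta_0+\sum_{J\subset B_0}\vartheta_J-\frac{(x_0+x(B_0))(y_0+y(B_0))}{\bar d^2}. \]
Since $\lambda\ge K^2/\sqrt b$, adding or removing a block changes $\Phi$ by at most
\[ 1/q+O(qbn_1/n_2^2)=O(\lambda/\sqrt K). \]
Divide the blocks into two families whose unions $Y_1,Y_2$ each have at least $b/40$ vertices. Then
\[ |\Phi(\emptyset)-\Phi(Y_1)-\Phi(Y_2)+\Phi(Y_1\cup Y_2)|=\frac{x(Y_1)y(Y_2)+x(Y_2)y(Y_1)}{\bar d^2}=\Omega\Big(\frac{ab}{n_2}\Big)=\Omega(K^2). \]
This exceeds $2$, so two values of $\Phi$ differ by at least $1$. Passing between them one block at a time, we find $B_0$ with $\|\Phi(B_0)\|=O(\lambda/\sqrt K)$. Fix this $B_0$.

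Call $B_i$ \emph{typical} if $\theta(B_i),x(B_i),y(B_i)$ differ from their means by at most $\sqrt{\tau b}$ times $a/n_2$, $n_1$ and $1$ respectively. By Chebyshev's inequality, $B_1$ is typical with probability $1-o(1)$. Every outcome of $B_2$ is typical, since $m_2\le\sqrt b$. If both are typical, then \eqref{eq:F} gives $F(B)\equiv\Phi(B_0)+o(\lambda)\pmod1$, and \eqref{eq:mu} gives
\begin{equation}\label{eq:close}
|\mu(j,B)-D|=O(a\sqrt b/\sqrt K).
\end{equation}

\medskip\noindent\emph{Step 4: pairs with prescribed differences.}
We claim that if $i\in\{1,2\}$ and $\omega$ has width $O(b)$ on $P_i$, then $P_i$ contains $\Omega(a)$ disjoint pairs $(u,u')$ such that
\begin{itemize}
\item $|\omega(u)-\omega(u')|\le\sqrt{m_i}$, and
\item for at least half of the groups $Q$ in the $i$th family, the proportion of $Q$ lying in $N(u)\triangle N(u')$ is between $\eps/2$ and $1-\eps/2$.
\end{itemize}
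Given $u$ and $Q$, apply Lemma \ref{lem:density} to the larger of $Q\cap N(u)$ and $Q\setminus N(u)$. At most $n_1^\kappa$ vertices $u'$ give a proportion outside the stated range. Hence, for each $u$, at most $2n_1^\kappa$ vertices $u'$ fail the second condition. Now split $P_i$ into $O(b/\sqrt{m_i})=O(b^{5/6})$ classes on which $\omega$ has width at most $\sqrt{m_i}$, and form pairs greedily in each class. Only $O(b^{5/6}n_1^\kappa)=o(a)$ vertices are left over, which proves the claim.

Apply the claim to $P_1$ with $\omega=\bE w_{B_0\cup B_1}$. By Lemma \ref{lem:llt}, each pair has
\[ \sqrt{m_1}\le w_{B_0\cup B_1}(u)-w_{B_0\cup B_1}(u')\le2\sqrt{m_1} \]
with probability $\Omega(1)$. So with probability $\Omega(1)$ this holds for $\Omega(a)$ pairs. Fix a typical $B_1$ for which it does.

Next apply the claim to $P_2$ with $\omega=\bE w_B$, where now only $B_2$ is random. By Lemma \ref{lem:llt}, each pair has $w_B(u)-w_B(u')=1$ with probability $\Omega(b^{-1/6})$. Fix $B_2$ so that this holds for $\Omega(ab^{-1/6})\ge3\sqrt{m_1}$ pairs. Since $m_2\le\sqrt{m_1}/2$, the pairs selected in $P_1$ have $w_B$-differences between $\sqrt{m_1}/2$ and $3\sqrt{m_1}$.

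\medskip\noindent\emph{Step 5: choosing $A$.}
The differences of the selected pairs are positive integers not exceeding $3\sqrt{m_1}$, and at least $3\sqrt{m_1}$ of them equal $1$. Their subset sums therefore form an interval. So as we choose one vertex from each pair, the total $w_B$-weight fills an interval of length $\Omega(a\sqrt b)$, centred at half the total weight of the pairs.

Complete $A$ with $j$ vertices of $P_0$ and half of the unused vertices of $P^*$. A single exchange alters the weight by $O(b)$, so we can make the weight of this part differ from its average by $O(b)$. Then $\partial(A\cup B)$ fills an interval of length $\Omega(a\sqrt b)$ whose centre is within $O(b)$ of $\mu(j,B)$. As $b\le a\sqrt b/\sqrt K$ and $K$ is large, \eqref{eq:close} shows that this interval contains $D$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:bip}]
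Take $K$ from Lemma \ref{lem:bip} for the constant $3C$. We may assume that $n_2$ is large, since bounded $n_2$ is covered by increasing the final constant. Let $0\le t\le e(G)-K\Lambda$. If $t\le\eps n_1$, then a star centred in $V_2$ gives $t\in\cS(G)$, so suppose $t>\eps n_1$.

Delete vertices one at a time, first from $V_2$ and then from $V_1$, until the classes have orders $\lceil n_1^{1/3}\rceil$ and $\lceil n_2^{1/3}\rceil$. All graphs in this sequence are $3C$-bipartite-Ramsey, and the last has fewer than $t$ edges. Let $G'$ be the last graph with $e(G')-t\ge K\Lambda(G')$. The next deletion removes at most $\Lambda(G')$ edges and does not increase $\Lambda$, so $e(G')-t\le2K\Lambda(G')$. Apply Lemma \ref{lem:bip} to $G'$ with $D=e(G')-t$.
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}

We may assume that $\eta<1/2$.

\subsection{Coprime differences}

\begin{lem}\label{lem:coprime}
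There is $\lambda_0=\lambda_0(\eta)$ such that the following holds. Let $B$ contain each vertex of $V_2$ independently with probability $\beta\le1-\eta/2$. Let $u_1,u_2,u_3\in V_1$, put $w_i=d_B(u_i)$, and suppose that
\[ \lambda:=\beta\min_{i\ne j}|N(u_i)\triangle N(u_j)|\ge\lambda_0. \]
Then $\gcd(w_1-w_2,w_1-w_3)=1$ with probability at least $1/2$. Also, each difference $w_i-w_j$ with $i\ne j$ takes any given value with probability $O_\eta(\lambda^{-1/2})$.
\end{lem}

\begin{proof}
Let $T_i$ be the set of vertices whose adjacency to $u_i$ differs from their adjacency to both other vertices of the triple. These sets are disjoint, and $w_i-w_j$ counts the elements of $B\cap(T_i\cup T_j)$ with fixed signs. The gcd is symmetric in the three vertices, so assume $|T_1|\le|T_2|\le|T_3|$. Then $\lambda=\beta|T_1\cup T_2|$ and $\beta|T_3|\ge\lambda/2$.

Consider a signed count over a set $T$ with $\beta|T|\ge\lambda/2$, and condition on the elements with the rarer sign. Up to sign and translation, what remains is a binomial variable of variance $\Omega_\eta(\lambda)$. It takes each value with probability $O_\eta(\lambda^{-1/2})$, which gives the last assertion. By unimodality it lies in each class modulo $p$ with probability at most $1/p+O_\eta(\lambda^{-1/2})$.

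With probability $1-o(1)$ as $\lambda\to\infty$, we have $0<|w_1-w_2|\le2\lambda$. Expose $B$ on $T_1\cup T_2$ and then on $T_3$. The gcd differs from $1$ with probability at most
\[ o(1)+\sum_{p\le2\lambda}\big(1/p+O_\eta(\lambda^{-1/2})\big)^2\le\sum_pp^{-2}+o(1)<\tfrac12, \]
where $p$ runs over primes. Here we used that there are $o(\lambda)$ primes up to $2\lambda$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Choose constants $\eta\gg\lambda_0^{-1}\gg K^{-1}\gg H^{-1}\gg\delta$ with $H$ an integer. Write $e=e(G)$ and assume $n_1\ge n_2\ge1$, where $n_i=|V_i|$. We have $n_2>1/\delta$, as otherwise one vertex of $V_2$ would give a forbidden pair.

Let $S\subset V_2$ with $|S|\ge n_2/2$. Then fewer than $2\delta n_1$ vertices of $V_1$ have at most $1/(10\delta)$ neighbours in $S$. Indeed, each such vertex has no neighbour in a random $\lceil\delta n_2\rceil$-subset of $S$ with probability at least $1/2$. The same holds for non-neighbours. Taking $S=V_2$ gives $e\ge n_1/(20\delta)$. Taking $S$ to be the larger of $N(u)$ and $V_2\setminus N(u)$ shows that, for each $u\in V_1$, fewer than $2\delta n_1$ vertices $u'\in V_1$ have $|N(u)\triangle N(u')|\le1/(10\delta)$.

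Split $V_1$ into $H$ classes on which the degree has width at most $n_2/H$. Within each class, greedily form disjoint triples whose neighbourhoods have pairwise symmetric differences larger than $1/(10\delta)$. Fewer than $4\delta n_1$ vertices remain in each class, so we obtain at least $n_1/4$ triples.

Let $\Delta$ be the maximum degree, so that $e/n_2\le\Delta\le20\delta e$. Stars give all sizes up to $\Delta$, so consider an integer $x$ with $\Delta<x\le(1-\eta)e$. Put $\beta=\min(Kx/e,1-\eta/2)$. Then
\[ \beta e\ge K\Delta,\qquad\beta n_2\ge K,\qquad(1+\eta/2)x\le\beta e\le Kx. \]
Choose $B$ as in Lemma \ref{lem:coprime}, and call $d_B(u)$ the \emph{weight} of $u\in V_1$. The total weight $d(B)$ has mean $\beta e$ and variance at most $\beta e\Delta$. By Chebyshev's inequality, the event
\[ \mathcal E:\qquad|B|\le2\beta n_2\quad\text{and}\quad(1+\eta/4)x\le d(B)\le2Kx \]
has probability at least $9/10$. This remains true after conditioning on $|B\cap T|=1$, for any $T$ with $0<\beta|T|\le\lambda_0$. Indeed, $B\cap T$ then has total degree at most $\Delta$, while $B\setminus T$ keeps its distribution and has expected total degree at least $\beta e-\lambda_0\Delta$.

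Call a triple \emph{good} if the differences of its weights have gcd $1$ and, in the case $\beta>1/H$, its weights have width between $H$ and $2n_2/H$. We claim that
\[ \bP(\mathcal E\text{ holds and a given triple is good})\ge\min(1/4,H\beta). \]
Define $\lambda\ge\beta/(10\delta)$ for this triple as in Lemma \ref{lem:coprime}. If $\lambda\ge\lambda_0$, the lemma gives the gcd condition with probability at least $1/2$. When $\beta>1/H$, the width condition fails with probability $O_\eta(H\lambda^{-1/2}+H^2/n_2)<1/10$, by the lemma and Chebyshev's inequality. So the claim holds in this case.

If $\lambda<\lambda_0$, then $\beta<10\delta\lambda_0\le1/H$. Let $T$ be the smallest of the three symmetric differences. The triple is good whenever $|B\cap T|=1$. This has probability at least $\lambda\exp(-2\lambda_0)\ge2H\beta$, and the claim follows again.

We may thus fix $B$ satisfying $\mathcal E$ for which the number $\Pi$ of good triples is at least $n_1\min(1,H\beta)/16$. Put $l=|B|$ if $\beta\le1/H$, and $l=\lfloor2n_2/H\rfloor$ otherwise. For two good triples, the sumset of their sets of weights has at least three elements, has width at most $2l$, and lies in no progression of difference greater than $1$. By Theorem \ref{thm:lev}, choosing one vertex from each of any $8l$ good triples gives total weights that include an interval of length $8l$. If $\beta>1/H$, use $\lceil n_2/H\rceil$ further good triples, each of which lengthens the interval by at least $H$.

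In both cases we obtain an interval of length at least $|B|$ from at most $300\Pi/H$ triples. If we use the lightest good triples, their total weight is at most $600Kx/H\le\eta x/4$. The interval then starts below $x$. The other vertices of $V_1$ have total weight at least $x$, and each has weight at most $|B|$. Adding them one at a time moves the interval past $x$ without leaving a gap. Hence $e(A\cup B)=x$ for some $A\subset V_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:gen}}

\subsection{Values of quadratic polynomials}

Let $M$ be a symmetric $m\times m$ integer matrix. Call it \emph{$(r,\gamma)$-robust} if there is a partition $\{1,\dots,m\}=I\cup J$ for which at least $\gamma m^{2r}$ sequences $(i_1,\dots,i_r,j_1,\dots,j_r)\in I^r\times J^r$ make $(M_{i_sj_t})_{s,t}$ the identity matrix. We study
\begin{equation}\label{eq:f}
f(\xi)=f_0+\sum_i\ell_i\xi_i-\frac14\sum_{i<j}M_{ij}\xi_i\xi_j,\qquad\phi(\theta)=\bE e^{2\pi i\theta f(\xi)},
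\end{equation}
where $\xi\in\{-1,1\}^m$ is uniform. Let $S_N$ have the distribution of $\mathrm{Bin}(2N,1/2)-N$, so that $\bE e^{2\pi i\theta S_N}=\cos^{2N}(\pi\theta)$. Put $\psi_N(\theta)=\bE\cos^{2N}(\pi\theta S_N)$.

\begin{lem}\label{lem:decouple}
If $M$ is $(r,\gamma)$-robust and $N=\lfloor\gamma m/(4r^2)\rfloor\ge1$, then $|\phi(\theta)|^2\le\psi_N(\theta)^r$.
\end{lem}

\begin{proof}
For $\mathbf i\in I^r$, let $J_s(\mathbf i)$ be the set of $j\in J$ for which $(M_{i_1j},\dots,M_{i_rj})$ is the $s$th unit vector. Then $\sum_{\mathbf i}\prod_s|J_s(\mathbf i)|\ge\gamma m^{2r}$. So at least $\gamma m^r/2$ tuples $\mathbf i$ have $|J_s(\mathbf i)|\ge\gamma m/2\ge N$ for all $s$. Each tuple meets at most $r^2m^{r-1}$ tuples, so we can choose $2N$ such tuples that are pairwise disjoint.

Let $\xi'$ be an independent copy of $\xi$, and put $h_j=(\xi_j-\xi_j')/2$ for $j\in J$ and $h_j=0$ for $j\in I$. Apply Cauchy--Schwarz over $\xi_I$, and then H\"older's inequality over the chosen tuples, to get
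\[ |\phi(\theta)|^2\le\bE\prod_{i\in I}|\cos(\pi\theta(Mh)_i)|\le\max_{\mathbf i}\ \bE\prod_{s=1}^r\cos^{2N}(\pi\theta(Mh)_{i_s}), \]
where the maximum is over the chosen tuples. Fix $\mathbf i$, select $N$ indices in each $J_s(\mathbf i)$, and condition on all other coordinates of $h$. The variables $(Mh)_{i_s}$ become independent translates of $S_N$. Finally, with $S_N'$ an independent copy of $S_N$, any constant $c$ satisfies
\[ \bE\cos^{2N}(\pi\theta(c+S_N))=\bE\big[e^{2\pi i\theta cS_N'}\cos^{2N}(\pi\theta S_N')\big]\le\psi_N(\theta).\qedhere \]
\end{proof}

\begin{lem}\label{lem:psi}
Let $|\theta|\le1/2$.

\textup{(i)} Either $\psi_N(\theta)=O(N^{-1/2})$, or $\psi_N(\theta)=O\big(q^{-1}(1+N|\theta-a/q|)^{-1}\big)$ for some reduced fraction $a/q$ with $|a|<q$.

\textup{(ii)} For fixed $\theta_0>0$ and large $N$, we have $\psi_N(\theta)\le2/3$ whenever $|\theta|\ge\theta_0$.
\end{lem}

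\begin{proof}
(i) Put $P=\sqrt N$. Since $\bP(S_N=y)\le P^{-1}e^{-y^2/2N}$ and $\cos^2(\pi t)\le e^{-\|t\|^2}$,
\[ \psi_N(\theta)\le P^{-1}\sum_{y,z\in\mathbb Z}\exp\big(-y^2/2N-N(\theta y-z)^2\big). \]
Let $\nu$ count the pairs $(y,z)\in\mathbb Z^2$ with $|y|\le P/2$ and $|\theta y-z|\le1/(4P)$. By taking differences, any box with sides $P/2$ and $1/(4P)$ contains at most $\nu$ of the points $(y,\theta y-z)$. Tiling the plane with such boxes gives $\psi_N(\theta)=O(\nu/P)$.

Any two pairs counted by $\nu$ satisfy $|yz'-y'z|\le1/4$, so they are proportional. Thus either $\nu=1$, or they are multiples of a primitive pair $(q,a)$ with $q\ge1$. In the latter case $|a|\le q/2+1/4$ and
\[ \nu\le3\min\Big(\frac P{2q},\ \frac1{4P|q\theta-a|}\Big), \]
which gives the bound.

(ii) The set of integers $y$ with $\|\theta y\|<\theta_0/2$ has no two consecutive elements. So $S_N$ lies in it with probability at most $1/2+O(N^{-1/2})$. For all other $y$ we have $\cos^{2N}(\pi\theta y)\le e^{-N\theta_0^2/4}$.
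\end{proof}

\begin{lem}\label{lem:quad}
For every $\gamma>0$ there is $R$ such that the following holds for every $\gamma'>0$ and all sufficiently large $m$. Suppose that $f$ in \eqref{eq:f} is integer-valued, that $|M_{ij}|\le2$ and $\sum\ell_i^2\le m^{1.9}$, and that $M$ is both $(8,\gamma)$-robust and $(R,\gamma')$-robust. Then $f$ takes every integer value $x$ with $|x-f_0|\le\sqrt\gamma\,m/144$.
\end{lem}

\begin{proof}
Implied constants depend only on $\gamma$. Choose $A$ large in terms of $\gamma$, and then $R$ with $(2/3)^{R/2}\le A^{-5}$. Let $L=\lceil m^2/A^2\rceil$ and take $S_L$ independent of $\xi$. We bound $\bP(f+S_L=x)$ from below and then compare it with $\bP(f=x)$.

At least $\gamma m^2$ entries of $M$ in $I\times J$ equal $1$. So $g=f-f_0$ has mean zero and standard deviation $\sigma\ge\sqrt\gamma\,m/4$. By H\"older's inequality and \eqref{eq:hyp}, $\bE|g|\ge\sigma^3/\|g\|_4^2\ge\sigma/9$. Hence
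\[ \sigma/18\le\bE\max(g,0)\le\sigma/36+\sigma\,\bP(g>\sigma/36)^{1/2}, \]
and the same holds for $-g$. It follows that $\bP(f\ge x)$ and $\bP(f\le x)$ are both at least $p_0:=36^{-2}$.

Let $T$ be a constant to be chosen, and split the coordinates into $T$ blocks of size at most $\lceil m/T\rceil$. Starting from $\xi^{(0)}=\xi$, resample the blocks in turn to obtain $\xi^{(1)},\dots,\xi^{(T)}$. Each $\xi^{(t)}$ is uniform, and $\xi^{(T)}$ is independent of $\xi^{(0)}$. The increment $\Delta_t=f(\xi^{(t)})-f(\xi^{(t-1)})$ has degree at most $2$, and
\[ \bE\Delta_t^2\le2\big(m^{1.9}+\lceil m/T\rceil m/4\big)\le m^2/T. \]
By \eqref{eq:hyp} with $p=8$, some $|\Delta_t|$ exceeds $m/A$ with probability at most $7^8A^8T^{-3}$. Choose $T=\Theta(A^{8/3})$ so that this is at most $p_0^2/2$.

With probability at least $p_0^2/2$, we then have $f(\xi^{(0)})\le x\le f(\xi^{(T)})$ and $|\Delta_t|\le m/A$ for all $t$. In that event some $f(\xi^{(t)})$ is within $m/A$ of $x$. So $\bP(|f-x|\le m/A)=\Omega(1/T)$. Since $\bP(S_L=y)=\Omega(A/m)$ for $|y|\le m/A$, we obtain
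\begin{equation}\label{eq:main}
\bP(f+S_L=x)=\Omega(A^{-5/3}/m).
\end{equation}

By Fourier inversion,
\[ |\bP(f=x)-\bP(f+S_L=x)|\le\int_{-1/2}^{1/2}\min(1,\pi^2L\theta^2)\,|\phi(\theta)|\,d\theta. \]
Let $\mathfrak M$ be the set of $\theta\in[-1/2,1/2]$ within $A/m$ of a reduced fraction with denominator $2\le q\le A$. It has measure $O(A^3/m)$, and $|\theta|\ge1/(2A)$ on it. Lemma \ref{lem:decouple} with $r=R$ and Lemma \ref{lem:psi}(ii) give $|\phi|\le A^{-5}$ on $\mathfrak M$. So $\mathfrak M$ contributes $O(A^{-2}/m)$.

Outside $\mathfrak M$, we use Lemma \ref{lem:decouple} with $r=8$ and Lemma \ref{lem:psi}(i):
\[ |\phi(\theta)|=O\Big(m^{-2}+\sum_{a/q}q^{-4}(1+m|\theta-a/q|)^{-4}\Big), \]
the sum being over reduced fractions with $|a|<q$. The fraction $0/1$ contributes $O(L/m^3)$, because of the factor $L\theta^2$. The fractions with $q>A$ contribute $O(\sum_{q>A}q^{-3}/m)$. Those with $2\le q\le A$ contribute $O(A^{-3}/m)$, since $|\theta-a/q|>A/m$. The whole integral is therefore $O(A^{-2}/m)$. For large $A$ this is smaller than \eqref{eq:main}, so $\bP(f=x)>0$.
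\end{proof}

\subsection{Pairings in Ramsey graphs}

Let $a(u,v)$ be the adjacency indicator of $G$. The \emph{matrix} of a list of disjoint ordered pairs $(z_i,z_i')$ has zero diagonal and other entries
\[ M_{ij}=a(z_i,z_j)-a(z_i,z_j')-a(z_i',z_j)+a(z_i',z_j'). \]
A sign vector $\xi$ selects $z_i$ if $\xi_i=1$ and $z_i'$ otherwise.

\begin{lem}\label{lem:pairing}
For all $C,r$ there is $\gamma>0$ such that the following holds for large $n$. In an $n$-vertex $C$-Ramsey graph, take $\ell\ge n^{1/100}$ disjoint sets of the same even size $s\ge n^{1/100}$. Then these sets can each be split into ordered pairs so that the matrix of all the pairs is $(r,\gamma)$-robust.
\end{lem}

\begin{proof}
Implied constants depend on $C$ and $r$. Take $\eps$ from Lemma \ref{lem:density}, let $t$ be a large constant, and consider any $t$ of the sets. By Szemer\'edi's regularity lemma (see \cite{KoS}), they have subsets of a common size $\Omega(s)$ which are pairwise $\rho$-regular, where $\rho$ is a constant small in terms of $\eps$ and $r$. To see this, refine the $t$ sets to a regular partition with parameter much smaller than $\rho/t^2$, and choose one part at random in each set.

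Colour a pair of these subsets \emph{low} if its density is below $\eps/2$, \emph{high} if it is above $1-\eps/2$, and \emph{medium} otherwise. No $\lceil2/\eps\rceil$ subsets are pairwise low or pairwise high, since their union would contradict Lemma \ref{lem:density}(i). By Ramsey's theorem, some $2r$ subsets are pairwise medium.

By the counting lemma for regular pairs, there are $\Omega(s^{4r})$ ways to choose ordered pairs $(u_1,u_1'),\dots,(u_r,u_r'),(v_1,v_1'),\dots,(v_r,v_r')$, one from each of these $2r$ subsets in turn, so that the only edges between $\{u_i,u_i':i\le r\}$ and $\{v_i,v_i':i\le r\}$ are $u_1v_1,\dots,u_rv_r$. Each such choice gives an $r\times r$ identity submatrix. Averaging over the choice of $t$ sets, we see that $\Omega(\ell^{2r})$ sequences of $2r$ distinct sets admit $\Omega(s^{4r})$ such choices.

Now split each set into ordered pairs uniformly and independently, and divide all the pairs into $I$ and $J$ at random. The expected number of sequences in $I^r\times J^r$ giving an identity matrix is $\Omega((\ell s)^{2r})$.
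\end{proof}

\begin{lem}\label{lem:round}
For every $C>0$ there is $c>0$ such that the following holds for every $H$ and all sufficiently large $n$. Let $Z$ be a set of $2m\ge\sqrt n$ vertices in an $n$-vertex $C$-Ramsey graph, and let $w:Z\to\mathbb Z$. Suppose that $Z$ is partitioned into at most $H$ classes of even size, on each of which $\omega=w-d_Z/2$ has width at most $cm$. Then every integer within $cm$ of
\[ \mu=w(Z)/2-e(Z)/4+m/8 \]
equals $w(Y)-e(Y)$ for some $Y\subset Z$.
\end{lem}

\begin{proof}
Sort each class by $\omega$ and cut it into runs of $s=12\lceil m^{1/10}\rceil$ vertices, with possibly one shorter run of even size. Call these runs \emph{buckets}. The widths of $\omega$ on the buckets sum to at most $Hcm$. A bucket is \emph{exceptional} if it is short or its width exceeds $m^{7/10}$. Exceptional buckets contain $O_H(m^{2/5})$ vertices in all. Split each of them into pairs arbitrarily.

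Divide every other bucket into parts of sizes $s/6$, $s/6$ and $2s/3$. Pair up the first parts by Lemma \ref{lem:pairing} with $r=8$. The matrix of any list of at most $m$ pairs containing these is then $(8,\gamma)$-robust, for some $\gamma=\gamma(C)$. Take $R$ from Lemma \ref{lem:quad} for this $\gamma$, and pair up the second parts by Lemma \ref{lem:pairing} with $r=R$.

A maximal matching in $G$, or in its complement, leaves a homogeneous set uncovered. So each third part can be paired up so that all but $O(\log n)$ pairs are edges, or so that all but $O(\log n)$ pairs are non-edges. Switch the third parts from the latter pairing to the former, one at a time. The total number $E$ of pairs that are edges moves from at most $m/3+o(m)$ to at least $2m/3-o(m)$, in steps of size at most $s$. We may therefore arrange that $E=m/2+o(m)$.

If $Y$ is the set selected by $\xi$, then expanding its indicator function gives
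\[ w(Y)-e(Y)=\frac{w(Z)}2-\frac{e(Z)}4+\frac E4+\frac12\sum_i\big(\omega(z_i)-\omega(z_i')\big)\xi_i-\frac14\sum_{i<j}M_{ij}\xi_i\xi_j. \]
Fix the signs of the pairs in exceptional buckets greedily, so that their linear terms sum to at most $cm/2$ in absolute value. The quadratic terms among them total $O_H(m^{4/5})$, and they change each remaining linear coefficient by $O_H(m^{2/5})$. We are left with an integer-valued polynomial of the form \eqref{eq:f} in $m-o(m)$ variables, with
\[ |f_0-\mu|\le cm/2+o(m),\qquad\sum\ell_i^2=O_H(s\cdot m^{7/10}\cdot m+m\cdot m^{4/5})=O_H(m^{9/5}). \]
Lemma \ref{lem:quad} now applies, and $c=\sqrt\gamma/300$ suffices.
\end{proof}

\subsection{Completing the proof}

Now write $\Lambda=n^{5/3}(\log n)^{-1/3}$.

\begin{lem}\label{lem:gen}
Let $K$ be large in terms of $C$, and let $n$ be large in terms of $K$ and $C$. In an $n$-vertex $C$-Ramsey graph, every integer $D$ with $K\Lambda\le D\le2K\Lambda$ equals $\partial(X)$ for some vertex set $X$.
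\end{lem}

\begin{proof}
Implied constants depend only on $C$. Take $\eps$ and $c$ from Lemmas \ref{lem:density} and \ref{lem:round}, and choose $\eps,c\gg\rho\gg K^{-1}$. Put $k=D/n$. Call a vertex \emph{heavy} if its degree is at least $\eps n/3$. There are at least $\eps n/3$ heavy vertices.

Sort the heavy vertices by degree, and take a run of $\lceil6k/\eps\rceil$ of them on which the degree has width $O(k)$. Choose $Z$ inside this run with $d(Z)/2=(1-\rho)D+O(n)$. Partition $Z$ into $O(1/\rho)$ classes on which $d-d_Z/2$ has width at most $\rho k$, and discard at most one vertex per class to make all class sizes even. Now $|Z|=2m$ with $k/2\le m=O(k)$, and the widths are at most $2\rho k$.

For $X$ disjoint from $Z$ and $Y\subset Z$, we have $\partial(X\cup Y)=\partial(X)+w(Y)-e(Y)$ with $w=d-d_X$. Put
\[ \mu(X)=\partial(X)+w(Z)/2-e(Z)/4+m/8=\mu(\emptyset)+\omega(X)-e(X), \]
where $\omega=d-d_Z/2$. Note that $\mu(\emptyset)=(1-\rho)D+o(D)$. By Lemma \ref{lem:round}, it is enough to find $X$ with
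\begin{equation}\label{eq:goal}
|X|=O(\rho k)\qquad\text{and}\qquad|\mu(X)-D|=O(\rho k).
\end{equation}

Sort $V(G)\setminus Z$ by $\omega$ and cut it into runs of $2\lceil n^{1/10}\rceil$ vertices. At most $\sqrt n$ runs have width above $\sqrt n$. Apply Lemma \ref{lem:pairing} with $r=1$ to the other full runs. We get $\Theta(n)$ pairs, each with $\omega$-difference at most $\sqrt n$, whose matrix has $\Omega(n^2)$ entries equal to $1$ in some $I\times J$. Let $h=\lfloor\rho k/4\rfloor$. By averaging, there is $J'\subset J$ of size $h$ such that $\Omega(n)$ rows $i\in I$ have $\Omega(h)$ ones in the columns of $J'$.

Give $J'$ random signs. For each of these rows, the terms of $\sum_{j\in J'}M_{ij}\xi_j$ with $M_{ij}\ne1$ have non-negative sum with probability at least $1/2$. The de Moivre--Laplace estimate for the other terms then shows that
\[ \bP\Big(\sum_{j\in J'}M_{ij}\xi_j\ge c'\sqrt{h\log n}\Big)\ge n^{-1/4} \]
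for a suitable $c'=c'(C)>0$. So for some choice of signs this inequality holds in $\Omega(n^{3/4})\ge h$ rows. Let $I'$ consist of $h$ such rows, each given the sign $1$. Then
\begin{equation}\label{eq:disc}
\sum_{i\in I',\,j\in J'}M_{ij}\xi_i\xi_j=\Omega(h^{3/2}\sqrt{\log n})=\Omega((\rho K)^{3/2}n)\ge4n.
\end{equation}

Keep only the $2h$ pairs in $I'\cup J'$, and let $X(\xi)$ be the set selected from them by $\xi$. For any $X_0$ disjoint from these pairs and from $Z$, the function $\xi\mapsto\mu(X_0\cup X(\xi))$ has quadratic part $-\frac14\sum_{i<j}M_{ij}\xi_i\xi_j$. Take the alternating sum of its values at the four points $(\pm\xi_{I'},\pm\xi_{J'})$. By \eqref{eq:disc}, this function has width at least $2n$, whatever $X_0$ is.

When $X_0$ is empty, all its values lie between $(1-\rho)D-o(D)$ and $(1-\rho/2)D+o(D)$. Add heavy vertices to $X_0$ one at a time. While $|X_0|=O(k)$, each addition raises every value by between $\eps n/4$ and $n$. So after $O(\rho k)$ additions the maximum reaches $D$ for the first time. The maximum is then below $D+n$, and so the minimum is below $D$. Changing one sign alters the value by at most $\sqrt n+|X_0|+2h=O(\rho k)$. Passing from a minimiser to a maximiser one sign at a time gives \eqref{eq:goal}.
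\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
As before, we may assume that $n$ is large. By Alon, Krivelevich and Sudakov \cite{AKS}, there is $\alpha=\alpha(C)\in(0,1)$ with $[0,n^\alpha]\subset\cS(G)$. Take $K$ from Lemma \ref{lem:gen} for the constant $3C/\alpha$, and let $n^\alpha<t\le e(G)-K\Lambda$.

Delete vertices one at a time until $\lfloor n^{\alpha/2}\rfloor$ remain. All graphs in this sequence are $(3C/\alpha)$-Ramsey, and the last has fewer than $t$ edges. The last graph $G'$ with $e(G')-t\ge K\Lambda(G')$ also has $e(G')-t\le2K\Lambda(G')$. Apply Lemma \ref{lem:gen} to $G'$ with $D=e(G')-t$.
\end{proof}

\section{Proof of Proposition \ref{prop:sharp}}

Both examples use a standard doubling construction. The vertices come in twins $(i,1)$ and $(i,-1)$. For independent uniform signs $\eps_{ij}$, we join $(i,\sigma)$ to $(j,\sigma')$ exactly when $\sigma\sigma'=\eps_{ij}$.

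\begin{proof}[Proof of \textup{(i)}]
Use $n_1/2$ pairs of twins in $V_1$ and $n_2/2$ in $V_2$, with edges only between the classes. Neither side of a homogeneous pair contains two twins. Put $t_i=\lceil3s\log n_i\rceil$. The expected number of homogeneous pairs of orders $t_1,t_2$ is at most $n_1^{t_1}n_2^{t_2}2^{1-t_1t_2}\le2^{1-t_1t_2/3}<1$. So some outcome is $3s$-bipartite-Ramsey.

The degrees are $n_2/2$ in $V_1$ and $n_1/2$ in $V_2$, and both are multiples of $h=n_2/2$. Suppose that $D=\partial(A\cup B)\equiv1\pmod h$, where $A\subset V_1$ and $B\subset V_2$. Then $e(A\cup B)\equiv-1\pmod h$, so $|A||B|\ge h-1\ge n_2/4$. Since $D\ge|A|n_2/2$ and $D\ge|B|n_1/2$, we get
\[ D\ge\max\big(n_1/2,\ n_2\sqrt{n_1}/4\big)\ge\Lambda/6,\qquad\text{where }\Lambda=n_1+n_2\sqrt{n_1}. \]
Some integer $D\equiv1\pmod h$ satisfies $\Lambda/7\le D<\Lambda/6$, and for it $e(G)-D\notin\cS(G)$.
\end{proof}

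\begin{proof}[Proof of \textup{(ii)}]
Use $n/2$ pairs of non-adjacent twins, with $\eps_{ij}=\eps_{ji}$. The graph is $(n/2-1)$-regular. A homogeneous set of order at least $3$ contains no two twins, so the usual union bound shows that the graph is $3$-Ramsey with probability $1-o(1)$.

Let $X$ be a $k$-set containing $p$ pairs of twins. Let $s_i\in\{-1,0,1\}$ be the sum of those $\sigma$ with $(i,\sigma)\in X$. Then
\[ e(X)=\tfrac12\tbinom k2-\tfrac p2+\tfrac12\sum_{i<j}\eps_{ij}s_is_j. \]
By Hoeffding's inequality, the last sum exceeds $2k^{3/2}\sqrt{\log n}$ in absolute value with probability at most $2n^{-4k}$. So with probability $1-o(1)$, for all $k$ and all $k$-sets $X$,
\[ |\partial(X)-g(k)|\le2k^{3/2}\sqrt{\log n},\qquad\text{where }g(k)=k(n/2-1)-\tfrac12\tbinom k2. \]
Take $k=\lfloor n^{2/3}(\log n)^{-1/3}/10\rfloor$. The error is below $n/10$ for both $k$ and $k+1$. As $\partial$ is monotone, it takes no value strictly between $g(k)+n/10$ and $g(k+1)-n/10$. Finally, $g(k+1)-g(k)=(1/2-o(1))n$ and $g(k)=(1/20+o(1))n^{5/3}(\log n)^{-1/3}$.
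\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:bip} gives the best possible range under the Ramsey hypothesis, while Theorem \ref{thm:linear} gives a shorter range under a much weaker hypothesis. We have not proved a common strengthening. Does the range in Theorem \ref{thm:bip} hold whenever all pairs with $|U_i|\ge\delta|V_i|$ have density bounded away from $0$ and $1$, for a small fixed $\delta$? Our proof needs such a bound for sets of polynomially smaller order, because it pairs vertices of nearly equal degree.

We also leave open the analogue of Theorem \ref{thm:linear} for general graphs. In that direction, Alon, Krivelevich and Sudakov \cite{AKS} obtained all sizes up to $e^{\Omega(\sqrt{\log n})}$ when no homogeneous set has more than $n/14$ vertices.

\begin{thebibliography}{99}
\bibitem{AKS} N. Alon, M. Krivelevich and B. Sudakov, Induced subgraphs of prescribed size, \emph{J. Graph Theory} 43 (2003), 239--251.
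\bibitem{BC} M. Baksys and X. Chen, On number of different sized induced subgraphs of bipartite-Ramsey graphs, arXiv:2109.08485.
\bibitem{BZ} J. Balogh and M. Zhukovskii, On the sizes of large subgraphs of the binomial random graph, arXiv:1904.05307.
\bibitem{BS} B. Bukh and B. Sudakov, Induced subgraphs of Ramsey graphs with many distinct degrees, \emph{J. Combin. Theory Ser. B} 97 (2007), 612--619.
\bibitem{CFM} N. Calkin, A. Frieze and B. D. McKay, On subgraph sizes in random graphs, \emph{Combin. Probab. Comput.} 1 (1992), 123--134.
\bibitem{E} P. Erd\H{o}s, Some of my favourite problems in various branches of combinatorics, \emph{Matematiche (Catania)} 47 (1992), 231--240.
\bibitem{ESp} P. Erd\H{o}s and J. Spencer, Imbalances in $k$-colorations, \emph{Networks} 1 (1971/72), 379--385.
\bibitem{ESz} P. Erd\H{o}s and E. Szemer\'edi, On a Ramsey type theorem, \emph{Period. Math. Hungar.} 2 (1972), 295--299.
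\bibitem{KoS} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol. 2, 1996, 295--352.
\bibitem{KSSS} M. Kwan, A. Sah, L. Sauermann and M. Sawhney, Anticoncentration in Ramsey graphs and a proof of the Erd\H{o}s--McKay conjecture, \emph{Forum Math. Pi} 11 (2023), e21.
\bibitem{KS} M. Kwan and B. Sudakov, Ramsey graphs induce subgraphs of quadratically many sizes, \emph{Int. Math. Res. Not.} (2020), 1621--1638.
\bibitem{Lev} V. F. Lev, Consecutive integers in high-multiplicity sumsets, arXiv:0806.4580.
\bibitem{LP} E. Long and L. Ploscaru, A bipartite version of the Erd\H{o}s--McKay conjecture, arXiv:2207.12874.
\bibitem{NST} B. Narayanan, J. Sahasrabudhe and I. Tomon, Ramsey graphs induce subgraphs of many different sizes, arXiv:1609.01705.
\bibitem{NST2} B. Narayanan, J. Sahasrabudhe and I. Tomon, The multiplication table problem for bipartite graphs, \emph{Combinatorica} 37 (2017), 991--1010.
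\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\end{thebibliography}

\end{document}
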